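\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage{xcolor,framed}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\definecolor{shadecolor}{gray}{0.9}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{invariant}[theorem]{Invariant}
\numberwithin{equation}{section}
\numberwithin{algocf}{section}

\newcommand{\Ins}{\textsc{Insert}}
\newcommand{\Del}{\textsc{Delete}}
\newcommand{\Top}{\textsc{Top}}
\newcommand{\Place}{\textsc{Place}}
\newcommand{\fwd}{\mathsf{fwd}}
\newcommand{\pre}{\vartriangleleft}
\newcommand{\cK}{\mathcal{K}}

\title{Comparison-Optimal Multidimensional Priority Queues\\ and Deterministic Round-Robin}
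\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-dimensional priority queue stores up to $m$ items and reports, after every insertion or deletion, the greatest item in each of $d$ unknown linear orders. Keeping one heap per order costs $O(d\log m)$ comparisons per update.
Our main result is that the logarithm has to be paid only once: there is a deterministic structure that makes $O(d+\log m)$ amortized comparisons per update, for arbitrary orders and arbitrary online updates. This bound is optimal.
The structure uses exponential time to choose its comparisons. We also give a deterministic polynomial-time version with $O(d+\log^2 m)$ amortized comparisons, which is optimal for $d=\Omega(\log^2 m)$.
As a consequence, the round-robin allocation of $m$ items to $n$ agents can be computed deterministically with $O(nm+m\log m)$ comparisons in the worst case. This closes the gap between the upper bound $O(nm\log(m/n))$ and the lower bound $\Omega(nm+m\log m)$ of Li, Manurangsi, Scarlett and Suksompong. The upper bound extends to every picking sequence and to the probabilistic serial rule.
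\end{abstract}

\section{Introduction}\label{sec:intro}
Priority queues have been a basic tool of algorithm design since the binary heap of Williams~\cite{Williams}. In many applications, one set of items is ranked in several ways, and the best item under every ranking must remain available while items come and go. The double-ended queue~\cite{ASSS} handles one order together with its reverse. A \emph{$d$-dimensional priority queue}~\cite{DW,Brass} handles $d$ unrelated orders. With at most $m$ items present, $d$ separate heaps perform an update with $O(d\log m)$ comparisons.

Two lower bounds are immediate. Each order has to examine the new items, which costs $\Omega(d)$ comparisons per update. A single queue can be used to sort, which costs $\Omega(\log m)$ per update. However, the sorting argument cannot be applied to all the orders at once, because a deleted item leaves all $d$ queues at the same moment. It is therefore unclear whether the two costs add or multiply.

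\begin{center}\begin{minipage}{0.97\linewidth}\begin{shaded}\noindent\textbf{Question 1. }
\textit{Can the greatest item in each of $d$ orders be maintained with $O(d+\log m)$ comparisons per update?}
\end{shaded}\end{minipage}\end{center}

The same issue arises in fair division. In the \emph{round-robin} procedure, $n$ agents take turns, in cyclic order, to pick their favorite among the remaining items. Suppose that preferences are elicited by asking an agent which of two items she prefers. Li, Manurangsi, Scarlett and Suksompong~\cite{LMSS} gave a deterministic algorithm with $O(nm\log(m/n))$ queries and proved that $\Omega(nm+m\log m)$ queries are necessary. They attained the latter bound in expectation for independent, uniformly random preferences. For worst-case preferences, their bounds differ by a logarithmic factor.

The difficulty comes from correlation among the agents. If their rankings are independent, each agent only needs to know a small top part of her ranking, since the other agents rarely take from it. If their rankings coincide, every agent sees her favorite disappear in every turn, and the algorithm must reuse one agent's ranking for the others. A worst-case algorithm has to cope with all mixtures of these situations, and it is not told which one it faces.

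\begin{center}\begin{minipage}{0.97\linewidth}\begin{shaded}\noindent\textbf{Question 2. }
\textit{Is there a deterministic algorithm that computes the round-robin allocation with $O(nm+m\log m)$ comparisons on every preference profile?}
\end{shaded}\end{minipage}\end{center}

\subsection{Our Contributions and Techniques}
We answer both questions affirmatively. Our cost measure is the number of comparisons. We do not improve the running time of ordinary heaps.

\paragraph{Optimal Queues via a Shared Predictor}
We represent each queue by a heap-ordered forest with a sorted list of roots. A link from a child $x$ to a parent $y$ has to be replaced only if $y$ is deleted before $x$. If the order of deletions were known, we could always link a child to a parent that outlives it, and each queue would spend $O(1)$ comparisons per item.

We replace this knowledge by a predictor that is shared by all queues. For each pair of items, the predictor announces which one leaves first. A queue creates only links that agree with the prediction, and it reports them to the predictor. The predictor does not need to observe any deletion. Instead, it makes sure that \emph{every} possible deletion order agrees with a constant fraction of the reported links, up to an additive error. The actual deletion order agrees with at most one link per item and queue, so the total number of links is bounded. The additive error is paid once for all queues together. Weighted majority over all permutations makes it $O(m\log m)$.

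\medskip\noindent
{\bf Result 1} (Theorem~\ref{thm:pq}(a)){\bf .}
{\em A $d$-dimensional priority queue can be maintained deterministically with $O(d+\log m)$ amortized comparisons per update, and this is optimal.}
\medskip

\paragraph{Polynomial Time via a Semidefinite Potential}
Weighted majority keeps $m!$ weights. To avoid this, we use the fact that the sign matrix of a linear order is a sum of $\lceil\log m\rceil$ matrices of inner products of unit vectors. We control all such matrices with one regularized semidefinite program. For each pair, the predictor chooses the direction that would lead to the smaller value of this program. The additive error becomes $O(m\log^2m)$.

\medskip\noindent
{\bf Result 2} (Theorem~\ref{thm:pq}(b)){\bf .}
{\em A $d$-dimensional priority queue can be maintained deterministically in polynomial time with $O(d+\log^2 m)$ amortized comparisons per update.}
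\medskip

\paragraph{Round-Robin via Shared Deletions}
Round-robin uses one queue per agent, and each pick deletes an item from all of them. The same is true of any procedure that removes items on the basis of the agents' current favorites.

\medskip\noindent
{\bf Result 3} (Theorem~\ref{thm:rr}){\bf .}
{\em The deterministic comparison complexity of round-robin is $\Theta(nm+m\log m)$. A deterministic polynomial-time algorithm uses $O(nm+m\log^2m)$ comparisons.}
\medskip

\subsection{Related Work}
\paragraph{Priority Queues}
Ding and Weiss~\cite{DW} and Brass~\cite{Brass} gave multidimensional heaps with logarithmic update time in fixed dimension. We are not aware of an earlier structure whose number of comparisons is additive in $d$ and $\log m$. When the deletion order is known, our list of roots is the familiar staircase of suffix maxima used to build Cartesian trees~\cite{GBT}. Benomar and Coester~\cite{BC} study priority queues that receive predictions from an outside source. Our predictions are generated internally, and our bounds need no assumption on their accuracy.

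\paragraph{Comparisons Chosen by Voting}
Fredman~\cite{Fredman} showed that $m$ keys whose order belongs to a known family of $W$ permutations can be sorted with $\log W+2m$ comparisons. His algorithm lets the remaining permutations choose the position at which the next key is tried. Miltersen~\cite{Miltersen} recently used a weighted form of such voting to solve the set maxima problem deterministically with $O(m\log\log m)$ comparisons. Our insertion step also tests a predicted position in a sorted list. The vote, however, concerns the order of deletions, and it can be unrelated to the order of the keys.

\paragraph{Online Prediction of Permutations}
Both of our predictors adapt known online learning algorithms. The first is the weighted majority algorithm of Littlestone and Warmuth~\cite{LW}. The second comes from the \emph{online gambling} problem, in which a learner predicts pairwise outcomes and competes with the best ranking. Hazan, Kale and Shalev-Shwartz~\cite{HKS} obtained an efficient learner from a dyadic decomposition of the triangular matrix. Christiano~\cite{Christiano} introduced the regularizer $\log\det(I+X)$ for local prediction problems, and Moridomi, Hatano and Takimoto~\cite{MHT} applied log-determinant regularization to online gambling. We use both the decomposition and the regularizer, and we prove the deterministic statements that we need. The new ingredient is the reduction from priority queues to this prediction problem.

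\paragraph{Query Complexity of Fair Division}
The work closest to Result 3 is~\cite{LMSS}, which also treats value queries and noisy answers. With queries about whole bundles, some fair allocations can be found with a number of queries logarithmic in $m$~\cite{OPS,BLLST}. Those algorithms may return any allocation with the desired fairness property, whereas we must reproduce the outcome of a given procedure.

\section{Preliminaries}\label{sec:prelim}
We write $[m]=\{1,\dots,m\}$ for the set of items and assume $m\ge2$. The symbols $\log$ and $\ln$ denote the binary and the natural logarithm. Each queue $i$ has an unknown strict linear order $\succ_i$ on the items. A \emph{comparison} specifies $i$ and two distinct items $x,y$, and reveals whether $x\succ_i y$. This is the only access to the orders.

We prove our bounds for a problem in which an item may belong to only some of the queues.

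\begin{definition}[Queues with Shared Deletions]\label{def:shared}
Starting from empty queues, a system of queues with shared deletions supports the following operations.
\begin{itemize}
\item $\Ins(i,e)$ adds item $e$ to queue $i$. It is called at most once for each pair $(i,e)$, and never after $e$ has been deleted.
\item $\Del(e)$ removes $e$ from every queue that contains it.
\item $\Top(i)$ returns the $\succ_i$-greatest item of queue $i$, or reports that the queue is empty.
\end{itemize}
We denote the total number of calls to $\Ins$ by $K$.
\end{definition}

Operations arrive online and may depend on everything that has happened so far. A \emph{$d$-dimensional priority queue} has $d$ queues, and each of its updates either inserts a new item into all of them or deletes an item from all of them.

Next, we formalize the predictor. A \emph{tournament} $\pre$ on $[m]$ is a relation such that exactly one of $x\pre y$ and $y\pre x$ holds for all distinct $x,y$. It need not be transitive. We read $x\pre y$ as ``$x$ is predicted to leave before $y$''.

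\begin{definition}[Orientation Rule]
An orientation rule keeps a sequence of recorded arcs, which is initially empty, and a tournament $\pre$ on $[m]$ that is determined by this sequence. An arc $(x,y)$ may be recorded only if $x\pre y$ holds at that moment. The same arc may be recorded several times.
\end{definition}

Given a linear order $\sigma$ on $[m]$, an arc $(x,y)$ is \emph{forward} if $x$ precedes $y$ in $\sigma$, and \emph{backward} otherwise. We write $\fwd(\sigma)$ for the number of recorded forward arcs, counted with multiplicity.

\begin{definition}[Robustness]\label{def:robust}
An orientation rule is $(\alpha,\beta)$-robust if, whenever $L$ arcs have been recorded,
\[
L\le\alpha\cdot\fwd(\sigma)+\beta\qquad\text{for every linear order }\sigma\text{ on }[m].
\]
\end{definition}

The rule only restricts the direction of the next arc. It has no control over which of the permitted arcs is recorded.

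\section{From Orientation Rules to Priority Queues}\label{sec:reduction}
In this section, we turn an arbitrary robust orientation rule into a system of queues with shared deletions (Theorem~\ref{thm:reduction}).

\paragraph{Algorithm Overview}
Queue $i$ stores its items in a forest and keeps the roots in a list $R_i$. One orientation rule serves all queues. The subroutine \Place{} of Algorithm~\ref{alg:queue} adds a tree with root $u$ to this forest. Without making any comparison, it finds a position in $R_i$ such that the root before it is predicted to leave before $u$, and the root after it is predicted to leave after $u$. It then tests whether $u$ belongs at this position. If $u$ is too small, it becomes a child of the next root. If $u$ is too large, the previous root becomes a child of $u$, and the search is repeated. In both cases, the new child is predicted to leave before its parent.

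\begin{algorithm}[!ht]
\caption{Queues with Shared Deletions}\label{alg:queue}
\SetKwProg{Fn}{Function}{}{}
\Fn{$\Place(i,u)$}{
  \While{\textbf{true}}{
    Write $R_i=(r_1,\dots,r_s)$\;
    Let $j$ be the largest index with $r_j\pre u$, or $j=0$ if there is none\;
    \uIf{$j<s$ \textbf{and} $r_{j+1}\succ_i u$}{
      Make $u$ a child of $r_{j+1}$, record $(u,r_{j+1})$, and \Return\label{line:down}\;
    }
    \uElseIf{$j>0$ \textbf{and} $u\succ_i r_j$}{
      Remove $r_j$ from $R_i$, make it a child of $u$, and record $(r_j,u)$\label{line:up}\;
    }
    \Else{
      Insert $u$ into $R_i$ after its first $j$ entries, and \Return\label{line:root}\;
    }
  }
}
\Fn{$\Ins(i,e)$}{
  Create a one-node tree $e$ and call $\Place(i,e)$\;
}
\Fn{$\Del(e)$}{
  \For{each queue $i$ that contains $e$}{
    Detach the children of $e$, each with its subtree\;
    Remove $e$ from $R_i$ or from its parent\;
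    Call $\Place(i,u)$ for each detached child $u$ in turn\;
  }
}
\Fn{$\Top(i)$}{
  \Return the first entry of $R_i$, or ``empty'' if there is none\;
}
\end{algorithm}

We begin with correctness.

\begin{invariant}\label{inv:heap}
At all times, the following properties hold for every queue $i$.
\begin{itemize}
\item[(1)] If $x$ is a child of $y$, then $y\succ_i x$.
\item[(2)] The list $R_i=(r_1,\dots,r_s)$ satisfies $r_1\succ_i\dots\succ_i r_s$.
\item[(3)] Every arc $(x,y)$ recorded by queue $i$ satisfied $x\pre y$ when it was recorded.
\end{itemize}
Moreover, between operations, the trees with roots in $R_i$ contain exactly the items of queue $i$.
\end{invariant}
\begin{proof}
Links are created only on Lines~\ref{line:down} and~\ref{line:up}, each time after a comparison that establishes (1).

Removing an entry keeps $R_i$ sorted. Line~\ref{line:root} is reached only when $u\succ_i r_{j+1}$ if $j<s$, and $r_j\succ_i u$ if $j>0$. Hence this insertion also preserves (2).

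On Line~\ref{line:up}, we have $r_j\pre u$ by the choice of $j$. On Line~\ref{line:down}, the maximality of $j$ shows that $r_{j+1}\pre u$ fails. Since $\pre$ is a tournament, $u\pre r_{j+1}$ holds. This proves (3).

Finally, each iteration of \Place{} either returns or shortens $R_i$, so every call terminates. When it does, $u$ is in $R_i$ or is a child of an entry of $R_i$, and every root removed during the call is a child of $u$. Every new item and every detached child is passed to \Place, which gives the last statement.
\end{proof}

By Invariant~\ref{inv:heap}, \Top{} always answers correctly, and the orientation rule is used as its definition requires. We now fix a finite execution and let $L$ be the number of arcs recorded by all queues. Let $\sigma^*$ be the linear order that lists the deleted items in the order of their deletion, followed by the other items in any order.

\begin{lemma}\label{lem:forward}
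We have $\fwd(\sigma^*)\le K$.
\end{lemma}
\begin{proof}
Consider a pair $(i,x)$ for which $\Ins(i,x)$ was called. Queue $i$ records an arc with tail $x$ exactly when $x$ receives a parent in that queue. Let $y_1,\dots,y_k$ be these parents in chronological order.

Only an item without a parent can receive one, and an item that is still present loses its parent only when that parent is deleted. Thus, for each $\ell<k$, the item $y_\ell$ was deleted while $x$ was still present. This means that $y_\ell$ precedes $x$ in $\sigma^*$, so $(x,y_\ell)$ is backward. Among the arcs with tail $x$ recorded by queue $i$, only the last can therefore be forward. Summing over the $K$ pairs $(i,x)$ proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cost}
The loop in \Place{} is executed at most $K+2L$ times in total.
\end{lemma}
\begin{proof}
A call to \Place{} is caused by an insertion or by the detachment of a child. Each detachment destroys a link, and exactly $L$ links are ever created. There are thus at most $K+L$ calls. An iteration either records an arc or ends its call on Line~\ref{line:root}. There are $L$ iterations of the first kind and at most $K+L$ of the second.
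\end{proof}

The two lemmas give the main result of this section.

\begin{theorem}\label{thm:reduction}
With an $(\alpha,\beta)$-robust orientation rule, Algorithm~\ref{alg:queue} implements queues with shared deletions using at most $(4\alpha+2)K+4\beta$ comparisons.
\end{theorem}
\begin{proof}
Robustness holds for every linear order, and in particular for $\sigma^*$, even though $\sigma^*$ depends on the execution. Lemma~\ref{lem:forward} then gives $L\le\alpha K+\beta$. All comparisons are made in the loop of \Place, at most two per iteration. By Lemma~\ref{lem:cost}, their number is at most $2K+4L\le(4\alpha+2)K+4\beta$.
\end{proof}

\section{Construction of Orientation Rules}\label{sec:rules}
We now give two robust rules. Neither of them makes any comparison.

\subsection{The Weighted Majority Rule}
Give each linear order $\sigma$ on $[m]$ the weight $2^{-\fwd(\sigma)}$. For distinct items $x,y$, declare $x\pre y$ if the orders in which $x$ precedes $y$ carry more than half of the total weight, or if they carry exactly half and $x<y$. This defines a tournament.

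\begin{lemma}\label{lem:majority}
The weighted majority rule is $(3,\,3m\log m)$-robust.
\end{lemma}
\begin{proof}
The total weight is initially $m!$. When $(x,y)$ is recorded, the weight of each order in which $x$ precedes $y$ is halved. Since $x\pre y$, these orders carry at least half of the weight, so the total is multiplied by at most $3/4$. After $L$ arcs, every order $\sigma$ satisfies
\[
2^{-\fwd(\sigma)}\le m!\,(3/4)^L .
\]
Taking logarithms gives $L\log(4/3)\le\fwd(\sigma)+m\log m$, and $\log(4/3)>1/3$.
\end{proof}

\subsection{A Polynomial-Time Rule}
For distinct $x,y\in[m]$, let $E^{xy}$ be the $m\times m$ matrix with entry $1$ at $(x,y)$, entry $-1$ at $(y,x)$, and zeros elsewhere. Note that $E^{yx}=-E^{xy}$. The state of the rule is the sum $A$ of the matrices $E^{xy}$ over all recorded arcs $(x,y)$.

Let $\cK$ be the set of symmetric positive semidefinite $2m\times 2m$ matrices whose diagonal entries equal $1$. For an $m\times m$ matrix $B$ and a $2m\times2m$ matrix $X$, write
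\[
\langle B,X\rangle=\sum_{x,y\in[m]}B_{xy}\,X_{x,\,m+y}.
\]
We set $h=\lceil\log m\rceil$ and $\gamma=10h$, and we define the potential
\[
\Phi(B)=\max_{X\in\cK}\bigl\{\langle B,X\rangle+\gamma\ln\det(I+X)\bigr\}.
\]
The maximum exists because $\cK$ is compact. For $X\in\cK$, the eigenvalues of $I+X$ are at least $1$ and have average $2$. By the inequality of arithmetic and geometric means, $0\le\ln\det(I+X)\le2m\ln2$. Consequently,
\begin{equation}\label{eq:basic}
\Phi(0)\le2\gamma m\ln2,\qquad\text{and}\qquad\langle B,X\rangle\le\Phi(B)\quad\text{for all }X\in\cK.
\end{equation}

We first show that a small potential forces many forward arcs in every order. The proof uses the dyadic decomposition of~\cite{HKS}.

\begin{lemma}\label{lem:dyadic}
If $L$ arcs have been recorded, then $2L-4\,\fwd(\sigma)\le h\,\Phi(A)$ for every linear order $\sigma$.
\end{lemma}
\begin{proof}
Let $T_{xy}$ be $1$ if $y$ precedes $x$ in $\sigma$, $-1$ if $x$ precedes $y$, and $0$ if $x=y$. A backward arc contributes $2$ to $\sum_{x,y}A_{xy}T_{xy}$, and a forward arc contributes $-2$. Hence
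\[
\sum_{x,y}A_{xy}T_{xy}=2L-4\,\fwd(\sigma).
\]

Number the positions of $\sigma$ from $0$ to $m-1$, and write the position of each item as a string of $h$ bits, with the most significant bit first. Fix $j\in[h]$. Let $p(x)$ be the first $j-1$ bits of item $x$, and let $b(x)$ be its $j$-th bit. Take orthonormal vectors $\mathbf e_{p,b}$, indexed by a string $p$ of length $j-1$ and a bit $b$, and define unit vectors
\[
\mathbf u_x=\mathbf e_{p(x),\,b(x)},\qquad
\mathbf v_y=\begin{cases}\mathbf e_{p(y),\,1}&\text{if }b(y)=0,\\ -\mathbf e_{p(y),\,0}&\text{if }b(y)=1.\end{cases}
\]
The inner product $\mathbf u_x\cdot\mathbf v_y$ vanishes unless $p(x)=p(y)$ and $b(x)\ne b(y)$, that is, unless $j$ is the first bit at which the positions of $x$ and $y$ differ. In that case it is $1$ if $b(x)=1$ and $-1$ if $b(x)=0$, so it equals $T_{xy}$.

Let $X^{(j)}\in\cK$ be the Gram matrix of $\mathbf u_1,\dots,\mathbf u_m,\mathbf v_1,\dots,\mathbf v_m$. We have shown that $T_{xy}=\sum_{j=1}^hX^{(j)}_{x,\,m+y}$ for all $x,y$. By~\eqref{eq:basic},
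\[
\sum_{x,y}A_{xy}T_{xy}=\sum_{j=1}^h\langle A,X^{(j)}\rangle\le h\,\Phi(A).\qedhere
\]
\end{proof}

Next, we show that every pair has a direction that barely increases the potential. This follows from the strong concavity of the log-determinant, as in~\cite{Christiano}.

\begin{lemma}\label{lem:smooth}
For every $m\times m$ matrix $B$ and all distinct $x,y\in[m]$,
\[
\min\{\Phi(B+E^{xy}),\,\Phi(B+E^{yx})\}\le\Phi(B)+8/\gamma .
\]
\end{lemma}
\begin{proof}
Write $E=E^{xy}$, and let $X^+,X^-\in\cK$ attain $\Phi(B+E)$ and $\Phi(B-E)$. Put
\[
X=\frac{X^++X^-}{2}\in\cK,\qquad H=\frac{X^+-X^-}{2},\qquad Y=I+X,\qquad M=Y^{-1/2}HY^{-1/2},
\]
and let $z$ be the Frobenius norm of $M$. Then
\begin{equation}\label{eq:sum}
\Phi(B+E)+\Phi(B-E)=2\langle B,X\rangle+2\langle E,H\rangle+\gamma\bigl(\ln\det(Y+H)+\ln\det(Y-H)\bigr).
\end{equation}

The matrices $Y\pm H=I+X^\pm$ are positive definite. Hence the eigenvalues $\mu_1,\dots,\mu_{2m}$ of the symmetric matrix $M$ lie in $(-1,1)$, and
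\[
\ln\det(Y+H)+\ln\det(Y-H)=2\ln\det Y+\sum_{k}\ln(1-\mu_k^2)\le2\ln\det Y-z^2 .
\]

Let $\mathbf w_a$ be the $a$-th column of $Y^{1/2}$. Its squared length is $Y_{aa}=2$. Since $H=Y^{1/2}MY^{1/2}$, every entry of $H$ satisfies $|H_{ab}|=|\mathbf w_a^{\top}M\mathbf w_b|\le2z$. Therefore
\[
\langle E,H\rangle=H_{x,\,m+y}-H_{y,\,m+x}\le4z .
\]

Substituting both estimates into~\eqref{eq:sum}, we obtain
\[
\Phi(B+E)+\Phi(B-E)\le2\bigl(\langle B,X\rangle+\gamma\ln\det Y\bigr)+8z-\gamma z^2\le2\Phi(B)+16/\gamma .
\]
The smaller term on the left is at most half of the right-hand side.
\end{proof}

It remains to evaluate the potential. We use the following consequence of the ellipsoid method~\cite[Section~4.3]{GLS}. Suppose that a convex body contains a given ball, lies in a given ball, and has a polynomial-time weak membership test. Then the maximum of a rational linear function over the body can be approximated to any prescribed additive error in deterministic polynomial time.

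\begin{lemma}\label{lem:evaluate}
For an integer matrix $B$, a rational number $\widetilde\Phi(B)$ with $|\widetilde\Phi(B)-\Phi(B)|\le1/\gamma$ can be computed in deterministic time polynomial in the encoding length of $B$.
\end{lemma}
\begin{proof}
Write $X=I+Z$, where $Z$ is symmetric with zero diagonal, and use the entries of $Z$ above the diagonal as coordinates. Then $\Phi(B)$ is the maximum of the linear function $\langle B,Z\rangle+\gamma t$ over
\[
\bigl\{(Z,t):\ I+Z\text{ is positive semidefinite and }-1\le t\le\ln\det(2I+Z)\bigr\}.
\]
This set is convex because $\ln\det$ is concave. It contains the ball of radius $1/4$ around $(0,-1/2)$ and lies in the ball of radius $4m$ around the origin. For a rational point, we can test semidefiniteness and compute the determinant exactly, and we can approximate its logarithm to any required precision, all in polynomial time. This gives a weak membership test.
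\end{proof}

The \emph{semidefinite rule} declares $x\pre y$ if $\widetilde\Phi(A+E^{xy})<\widetilde\Phi(A+E^{yx})$, or if these two numbers are equal and $x<y$. Since $\widetilde\Phi$ is computed deterministically, this is a tournament determined by the recorded arcs.

\begin{lemma}\label{lem:sdp}
The semidefinite rule is $(4,\,14mh^2)$-robust. After $L$ arcs have been recorded, it decides whether $x\pre y$ in time polynomial in $m$ and $\log(L+2)$.
\end{lemma}
\begin{proof}
Suppose that $(x,y)$ is recorded in state $A$. Then $\widetilde\Phi(A+E^{xy})\le\widetilde\Phi(A+E^{yx})$, so Lemmas~\ref{lem:evaluate} and~\ref{lem:smooth} give
\[
\Phi(A+E^{xy})\le\min\{\Phi(A+E^{xy}),\Phi(A+E^{yx})\}+2/\gamma\le\Phi(A)+10/\gamma .
\]
By~\eqref{eq:basic}, the potential after $L$ arcs is at most $2\gamma m\ln2+10L/\gamma$. Recall that $\gamma=10h$. Lemma~\ref{lem:dyadic} now shows that, for every $\sigma$,
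\[
2L-4\,\fwd(\sigma)\le20\ln2\cdot mh^2+L .
\]
As $20\ln2<14$, this is the claimed robustness. The entries of $A$ have absolute value at most $L$, so the time bound follows from Lemma~\ref{lem:evaluate}.
\end{proof}

\section{Comparison Complexity of Queues and Round-Robin}\label{sec:main}
We now combine the reduction with the two rules.

\begin{theorem}\label{thm:shared}
Queues with shared deletions, on $m$ items and with $K$ insertions, can be implemented deterministically
\begin{itemize}
\item[(a)] with at most $14K+12m\log m$ comparisons;
\item[(b)] with at most $18K+56m\lceil\log m\rceil^2$ comparisons, in time polynomial in $m$ and the number of operations.
\end{itemize}
\end{theorem}
\begin{proof}
The comparison bounds follow from Theorem~\ref{thm:reduction} with Lemma~\ref{lem:majority} and Lemma~\ref{lem:sdp}, respectively. In case (b), we have $L\le4K+14mh^2$ by Lemmas~\ref{lem:forward} and~\ref{lem:sdp}. By Lemma~\ref{lem:cost}, the loop of \Place{} runs polynomially many times. Each iteration evaluates $\pre$ on at most $m$ pairs, which takes polynomial time.
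\end{proof}

\subsection{Multidimensional Priority Queues}
In a multidimensional queue, the total number of items ever inserted may far exceed the number present at one time. Periodic rebuilding makes the cost depend only on the latter.

\begin{theorem}\label{thm:pq}
Consider $T\ge1$ online updates to an initially empty $d$-dimensional priority queue that never holds more than $m$ items. Without knowing $T$ or $m$, the greatest item in each order can be maintained deterministically
\begin{itemize}
\item[(a)] with $O\bigl(T(d+\log m)\bigr)$ comparisons;
\item[(b)] with $O\bigl(T(d+\log^2m)\bigr)$ comparisons in polynomial time.
\end{itemize}
The bound in (a) is optimal up to a constant factor.
\end{theorem}
\begin{proof}
Divide the updates into epochs. An epoch that starts with $m_0$ items consists of the next $t=\max\{m_0,2\}$ updates, although the last epoch may end early. Note that $t\le m$. At the start of an epoch, we create a new instance of Algorithm~\ref{alg:queue} with $2t$ item names and insert the $m_0$ present items into all $d$ queues. Each item that arrives during the epoch receives an unused name. There are enough names because $m_0+t\le2t$.

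This instance has $K\le2td$. By Theorem~\ref{thm:shared}, the epoch costs $O(t(d+\log m))$ comparisons in case (a) and $O(t(d+\log^2m))$ in case (b). The values of $t$ over all epochs except the last sum to at most $T$. The last value is at most $\max\{T,2\}$, because $m_0\le T$. Summing over the epochs proves both upper bounds. Optimality is shown in Appendix~\ref{app:lower}.
\end{proof}

Theorem~\ref{thm:shared} also applies when each item lies in few queues.

\begin{corollary}
In an edge-weighted simple graph with $m$ vertices and $k$ edges, a lightest edge at every non-isolated vertex can be maintained under online vertex deletions with $O(k+m\log m)$ comparisons of edge weights in total.
\end{corollary}
\begin{proof}
The items are the vertices. Each vertex has a queue containing its neighbors, in which a lighter connecting edge gives a higher priority and ties are broken by index. Then $K=2k$, and Theorem~\ref{thm:shared}(a) applies.
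\end{proof}

\subsection{Round-Robin and Other Elimination Procedures}
Let $n$ agents have strict rankings $\succ_1,\dots,\succ_n$ of $m$ items. An \emph{elimination procedure} starts with all the items. In each step, it is told every agent's favorite among the remaining items, and it removes at least one item according to an arbitrary rule. It has no other access to the rankings.

Every picking sequence is an elimination procedure: it removes the favorite of the agent whose turn it is. Round-robin is the picking sequence $1,\dots,n,1,\dots,n,\dots$. The probabilistic serial rule~\cite{BM} is another example. There, all agents consume their current favorites at equal speed, and an item is removed when it is exhausted.

\begin{theorem}\label{thm:rr}
Every elimination procedure can be simulated deterministically with $O(nm+m\log m)$ comparisons. It can also be simulated deterministically with $O(nm+m\log^2m)$ comparisons and a polynomial amount of additional time. For $m\ge n\ge2$, the deterministic comparison complexity of round-robin is $\Theta(nm+m\log m)$.
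\end{theorem}
\begin{proof}
Create one queue per agent and insert every item into every queue, so that $K=nm$. In each step, obtain the favorites with \Top{} and remove the chosen items with \Del. Theorem~\ref{thm:shared} gives both upper bounds.

For the last statement, we use the two lower bounds of Li et al.~\cite[Section~3.2]{LMSS}. For $m\ge n\ge2$, any algorithm that outputs the round-robin allocation with probability at least $2/3$ needs $\Omega(nm)$ comparisons in expectation, and it also needs $\Omega(m\log m)$ comparisons in expectation.
\end{proof}

\noindent\textit{Remark.} Since these lower bounds allow randomization, Theorem~\ref{thm:rr} shows that randomness can save only a constant factor in the number of comparisons for round-robin. When $n=\Omega(\log^2m)$, the optimal bound $O(nm)$ is attained by the polynomial-time algorithm.

\section{Conclusion and Open Problems}\label{sec:conclusion}
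We have shown that priority queues that share their deletions can also share their logarithmic cost. This determines the amortized comparison complexity of $d$-dimensional priority queues as $\Theta(d+\log m)$ and the deterministic comparison complexity of round-robin as $\Theta(nm+m\log m)$.

Our polynomial-time structure falls short of the optimal bound when $d=o(\log^2m)$. By Theorem~\ref{thm:reduction}, a polynomial-time orientation rule that is $(O(1),O(m\log m))$-robust would remove this loss, and we do not know whether one exists. A harder question is whether $O(d+\log m)$ can be achieved as an amortized running time. Finally, our bounds do not limit the number of comparisons made by an individual update, and it would be interesting to obtain a worst-case guarantee.

\appendix
\section{A Matching Lower Bound}\label{app:lower}
For completeness, we give the standard arguments behind the optimality statement in Theorem~\ref{thm:pq}.

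\begin{proposition}
For all $d\ge1$ and $m\ge2$, every deterministic $d$-dimensional priority queue makes $\Omega(m(d+\log m))$ comparisons on some sequence of $m$ insertions followed by $m$ deletions.
\end{proposition}
\begin{proof}
Insert $m$ items and ask for the greatest item in each order. Every item other than the one reported for order $i$ must have lost a comparison in that order. Otherwise, we could move it to the top of $\succ_i$ without changing any answer, and the report would be wrong. A comparison has only one loser, so at least $d(m-1)$ comparisons are made on every input.

Now delete the current $\succ_1$-greatest item $m$ times. The reported items reveal $\succ_1$, and the entire execution is determined by the outcomes of the comparisons. There are $m!$ choices of $\succ_1$, so some input requires at least $\log m!$ comparisons. On this input, the number of comparisons is at least $\max\{d(m-1),\log m!\}=\Omega(m(d+\log m))$.
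\end{proof}

\end{document}
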